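\documentclass{amsart}
\usepackage{amssymb,mathtools}

\title[Pseudospectra determine a generic Schr\"odinger operator]{The pseudospectra of a generic Schr\"odinger operator determine the manifold and the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\LL}{\mathrm{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{abstract}
We consider the problem of recovering the operator $L=-\Delta+U+iW$ on a closed Riemannian manifold from its pseudospectra. Our main result holds for every connected manifold of any dimension, every metric, every smooth $U$ and a generic smooth $W$. It says that if a Schr\"odinger operator on any closed connected manifold has the same pseudospectra and eigenvalue multiplicities as $L$, then an isometry carries it to $L$. In particular, these data determine the norm of every function of $L$. We also show, without genericity, that for operators with simple eigenvalues the resolvent norm determines all the singular values of the resolvent.
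\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold and let $V=U+iW$, where $U$ and $W$ are smooth real functions on $M$. The Schr\"odinger operator
\[
   L=-\Delta+V
\]
has compact resolvent in $\LL^2(M)$, and it is normal only when $W$ is constant. Its pseudospectra are the sets
\[
   \Spec_\varepsilon L=\big\{z\in\mathbb{C}\,:\,\|(L-z)^{-1}\|>\varepsilon^{-1}\big\},\qquad \varepsilon>0,
\]
where the norm is taken to be infinite on the spectrum.

The theory of pseudospectra of differential operators mostly starts from the coefficients and arrives at estimates for the resolvent, see \cite{DK,DSZ,AH,TE}. A recent example, which prompted this paper, is the work of Boulton and Marletta \cite{BM} on the periodic operator $\partial_x(f\partial_x)+\partial_x$. They bound the resolvent norm from below by means of pseudo-modes and from above by a Carleman-type inequality. The exponent in their lower bound contains a length, measured in the Liouville variable of $f$. So the resolvent norm retains some geometric information about the operator, and one may ask how much.

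For matrices this is the question of Greenbaum and Trefethen \cite{GT}, \cite[\S47]{TE}, whether pseudospectra determine behaviour. It is a basic one, because pseudospectra are used in place of eigenvalues precisely in order to predict quantities such as $\|\ee^{-tL}\|$. For $W=0$ the pseudospectra are neighbourhoods of the spectrum, and the question becomes that of Kac \cite{Kac} on a closed manifold. Both questions have negative answers in general \cite{GT,Su}.

We show that an arbitrarily small generic imaginary part makes the answer positive, on every manifold. The pseudospectra and the eigenvalue multiplicities then determine the manifold, its metric and the complex potential, and they do so among all smooth Schr\"odinger operators on closed connected manifolds.

\section{Summary of main results and scope of the work}\label{sec:summary}

All manifolds below are closed and connected, and all metrics are smooth. We write $g$ for the metric of $M$ and $d\geq1$ for its dimension. A prime always marks an object attached to a second operator, never a derivative. Multiplicities are algebraic, and a simple eigenvalue is one of multiplicity one. We write
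\[
   A\approx A'
\]
if $A$ and $A'$ have the same eigenvalues with the same multiplicities, and $\Spec_\varepsilon A=\Spec_\varepsilon A'$ for a sequence of values of $\varepsilon$ tending to $0$.

The first result is abstract. We call a Hilbert space operator $A=A_1+iA_2$ \emph{admissible} if $A_1$ is self-adjoint and bounded below, with resolvent in a Schatten class $\mathcal{C}_p$ for some $p<\infty$, and $A_2$ is bounded and self-adjoint. The operator $L$ is admissible whenever $V$ is bounded.

\begin{theorem}\label{th:super}
Let $A\approx A'$ be admissible operators with simple eigenvalues. Then $A-z$ and $A'-z$ have the same singular values for all $z\in\mathbb{C}$. Moreover, $A_1+tA_2$ and $A_1'+tA_2'$ are isospectral for all $t\in\mathbb{R}$. Multiplicities are counted in both statements.
\end{theorem}

The next theorem is our main result.

\begin{theorem}\label{th:main}
For every $M$ and every $U\in\CC^\infty(M;\mathbb{R})$, there is a dense $G_\delta$ set $\mathcal{G}\subset\CC^\infty(M;\mathbb{R})$ with the following property. Let $W\in\mathcal{G}$, $V=U+iW$ and $L=-\Delta+V$. Then the eigenvalues of $L$ are simple. If $M'$ is any manifold, $V'\in\CC^\infty(M';\mathbb{C})$ is any potential, and $L'=-\Delta'+V'$ satisfies $L'\approx L$, then there is an isometry $F:M'\longrightarrow M$ such that $V'=V\circ F$.
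\end{theorem}

In particular $L'$ is unitarily equivalent to $L$, so that $\|\ee^{-tL'}\|=\|\ee^{-tL}\|$ for all $t>0$. No genericity is required of $g$, $U$ or $L'$, and the dimension of $M'$ is not prescribed. Multiplicities enter only to ensure that the eigenvalues of $L'$ are simple. Hence the pseudospectra alone determine $L$ among operators with simple eigenvalues, and in particular among generic ones.

The restriction to generic $W$ cannot be replaced by the condition that $W$ is non-constant. Let $M$ and $M'$ be non-isometric coverings of a manifold $M_0$ given by Sunada's construction \cite{Su}, and lift any complex potential from $M_0$. The unitary transplantation which intertwines the two Laplacians also intertwines the two lifted potentials, so $L\approx L'$.

The closest earlier results concern matrices. Fortier Bourque and Ransford \cite{FR} say that two matrices have \emph{super-identical} pseudospectra when the first conclusion of Theorem~\ref{th:super} holds. Taking this as a hypothesis, they proved that it generically leaves only finitely many unitary equivalence classes. It also implies similarity \cite{AGV}, and it determines the norms of polynomials up to a factor depending on the dimension \cite{FR,RW}. On the other hand, even matrices with simple eigenvalues can have identical pseudospectra and different norm behaviour \cite{RR}. For non-self-adjoint differential operators, there are uniqueness theorems whose data are attached to a known boundary, such as those of Kurylev and Lassas \cite{KL} on manifolds and of Pushnitski and \v{S}tampach \cite{PS} on the half-line. We know of no earlier theorem which recovers a manifold, or a potential in several variables, from the resolvent norm.

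Several ideas in the proof have precedents. Wang, Wyman and Xi \cite{WWX} showed that the squares of the Laplace eigenfunctions, known at every point of a given manifold, determine the metric when the spectrum is simple. Steps~3 and 4 of Proposition~\ref{prop:finite} are a non-self-adjoint relative of that theorem. Smith and Zworski \cite{SZ} and Smith \cite{Sm} detected the roughness of a potential through a quadratic term in the heat trace, and Lemma~\ref{lem:Q} is in the same spirit. Lemma~\ref{lem:invariants} follows the compactness method of Br\"uning \cite{Br}, Donnelly \cite{Do} and Zhou \cite{Zh}. Generic simplicity in the self-adjoint case is classical \cite{Uh}. The passage from a dense set of uniquely determined objects to a residual one is familiar in convex geometry \cite{GSW}.

Genericity here is in the sense of Baire, and we obtain no stability estimate. We do not treat boundaries or first order terms, so the singular operator of \cite{BM} is not covered.

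In Section~\ref{sec:super} we continue the resolvent norm analytically from the eigenvalues and prove Theorem~\ref{th:super}. In Section~\ref{sec:high} we derive two asymptotic formulas for the high frequency part of a finitely smooth $W$, one linear and one quadratic. For generic $W$, this part looks like a single sharp peak along suitable sequences of frequencies. In Section~\ref{sec:finite} the two formulas, together with the case of equality in the Cauchy--Schwarz inequality, force $W'$ to have such a peak too. This matches the points of $M$ with points of $M'$ and produces the isometry. We pass to smooth potentials in Section~\ref{sec:smooth}. The notation is collected in Table~\ref{table}.

\section{The resolvent near an eigenvalue and proof of Theorem~\ref{th:super}}\label{sec:super}

For an admissible operator $A$, put
\[
   R(z)=(A-z)^{-1}\qquad\text{and}\qquad R_*(w)=(A^*-w)^{-1}.
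\]
The numerical range of $A$ lies in a half-strip $\Sigma=\{\operatorname{Re}z\geq-C,\ |\operatorname{Im}z|\leq C\}$, and $\|R(z)\|\leq\operatorname{dist}(z,\Sigma)^{-1}$. Given two admissible operators, we fix an integer $p$ such that both resolvents lie in $\mathcal{C}_p$.

As in \cite{BM}, the growth of the resolvent near the spectrum is controlled by a Carleman inequality.

\begin{lemma}\label{lem:liouville}
Let $A$ and $A'$ be admissible and let $j\in\mathbb{N}$. If $G$ is entire and $|G(z)|\leq C(\|R(z)\|+\|R'(z)\|)^j$ outside the two spectra, then $G=0$.
\end{lemma}

\begin{proof}
Fix $z_0$ outside both spectra. The regularised determinant
\[
   \delta(z)=\det{}_p\big(I-(z-z_0)R(z_0)\big)
\]
is entire and $\delta(z_0)=1$. By \cite[\S XI.9]{DS}, both $|\delta(z)|$ and $\|\delta(z)R(z)\|$ are at most $C\exp(C|z|^p)$. So $(\delta\delta')^jG$ has finite order. Hence $G$ has finite order, being an entire quotient of functions of finite order. Now $G$ is bounded outside every sector $|\arg z|<\alpha$. Taking $\alpha$ small, the Phragm\'en--Lindel\"of principle shows that $G$ is bounded, so it is constant. Finally $G(z)\to0$ as $z\to-\infty$.
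\end{proof}

For a simple eigenvalue $\lambda$ of $A$ with Riesz projection $P$, define the meromorphic function
\begin{equation}\label{eq:T}
   T_\lambda(w)=\tr\big(PR_*(w)\big).
\end{equation}

\begin{lemma}\label{lem:branch}
Let $A\approx A'$ be admissible and let $\lambda$ be a simple eigenvalue. Then $T_\lambda=T'_\lambda\not\equiv0$. If $j\geq p$, $w\notin\Spec A^*$ and $T_\lambda(w)\neq0$, then
\begin{equation}\label{eq:G}
   G(z)=\tr\big(R(z)R_*(w)\big)^j-\tr\big(R'(z)R'_*(w)\big)^j
\end{equation}
has a removable singularity at $z=\lambda$.
\end{lemma}

\begin{proof}
The operator $(\lambda-z)(\overline\lambda-w)R(z)R_*(w)$ is holomorphic near $(z,w)=(\lambda,\overline\lambda)$. At that point it equals $PP^*$, whose only non-zero eigenvalue is $\|P\|^2$ and is simple. Let $\beta(z,w)$ be the holomorphic continuation of this eigenvalue. For $z\neq\lambda$ near $\lambda$ and $w$ near $\overline\lambda$,
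\[
   \beta(z,\overline z)=|z-\lambda|^2\|R(z)\|^2\qquad\text{and}\qquad\beta(\lambda,w)=(\overline\lambda-w)T_\lambda(w).
\]
Consider a ray from $\lambda$ and a small $\varepsilon$ for which the two pseudospectra agree. The ray first leaves $\Spec_\varepsilon A$ at a point $z_\varepsilon\neq\lambda$, where both resolvent norms equal $\varepsilon^{-1}$, and $z_\varepsilon\to\lambda$ as $\varepsilon\to0$. So the real analytic function $(\beta-\beta')(z,\overline z)$ vanishes on each ray near $\lambda$. All its Taylor coefficients in $(z,\overline z)$ are then zero, and $\beta=\beta'$. This gives $T_\lambda=T_\lambda'\not\equiv0$.

The set $\Omega=\{w\notin\Spec A^*:T_\lambda(w)\neq0\}$ is connected, since its complement is discrete. For $w\in\Omega$, let
\[
   X(z,w)=(\lambda-z)R(z)R_*(w).
\]
This is holomorphic near $z=\lambda$ with values in $\mathcal{C}_p$, and $X(\lambda,w)=PR_*(w)$ has rank one and trace $T_\lambda(w)\neq0$. Thus $X$ has a simple eigenvalue $\kappa(z,w)$, holomorphic near $\{\lambda\}\times\Omega$, with $\kappa(\lambda,w)=T_\lambda(w)$. For $w$ near $\overline\lambda$ we have $(\overline\lambda-w)\kappa=\beta$. Therefore $\partial_z^k(\kappa-\kappa')(\lambda,w)$ vanishes for such $w$, and so for all $w\in\Omega$. Hence $\kappa=\kappa'$.

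Let $\Pi(z,w)$ be the Riesz projection of $\kappa(z,w)$. Then $X(I-\Pi)$ vanishes at $z=\lambda$, so
\[
   \tr X^j=\kappa^j+\tr\big(X(I-\Pi)\big)^j=\kappa^j+O(|z-\lambda|^j).
\]
The same holds for $X'$. Subtracting and dividing by $(\lambda-z)^j$ shows that $G$ is bounded near $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:super}]
Let $j\geq p$. For $w$ outside a countable set, Lemma~\ref{lem:branch} shows that the function \eqref{eq:G} is entire. Since
\[
   |\tr(R(z)R_*(w))^j|\leq\|R(z)\|^j\|R_*(w)\|_{\mathcal{C}_j}^j,
\]
it vanishes by Lemma~\ref{lem:liouville}. By continuity this is true for all $w\notin\Spec A^*$. Put $w=\overline z$. The positive compact operators $R(z)R(z)^*$ and $R'(z)R'(z)^*$ then have equal traces of all high powers, so they have the same eigenvalues with the same multiplicities. This proves the first statement off the spectrum, and continuity gives it for all $z$.

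For $|\alpha|<\frac\pi2$ and $s>0$,
\[
   \frac{\|(A+s\ee^{i\alpha})u\|^2-s^2\|u\|^2}{2s}=\big\langle(A_1\cos\alpha+A_2\sin\alpha)u,u\big\rangle+\frac{\|Au\|^2}{2s}.
\]
The min-max values of this form on $\operatorname{Dom}(A)$ are determined by the singular values of $A+s\ee^{i\alpha}$. The $n$-th one is at least the $n$-th eigenvalue of $A_1\cos\alpha+A_2\sin\alpha$. Testing on the first $n$ eigenvectors of that operator shows that it tends to this eigenvalue as $s\to\infty$. Taking $\tan\alpha=t$ gives the second statement.
\end{proof}

\section{The high frequency part of the potential}\label{sec:high}

In this section and the next we fix an integer $N\geq3d+2$, and we assume that
\[
   U\in\CC^\infty(M;\mathbb{R})\qquad\text{and}\qquad W\in\HH^{2N}(M;\mathbb{R}),
\]
where $\HH^k$ denotes the $\LL^2$ Sobolev space. Then $W\in\CC^r$ for $r=2N-\lfloor d/2\rfloor-1$, and $r\geq4d+3$. When a second operator $L'$ appears, it satisfies the same assumptions with the same $d$ and $N$.

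Both $L$ and $L^*=-\Delta+\overline V$ are symmetric for the bilinear form $(u,v)=\int_Muv$. If the eigenvalues $\lambda_n$ of $L$ are simple, the Riesz projections are therefore
\[
   P_n=(\phi_n,\cdot)\phi_n,\qquad\text{where}\quad L\phi_n=\lambda_n\phi_n\quad\text{and}\quad(\phi_n,\phi_n)=1.
\]
This fixes $\phi_n$ up to sign. When $L\approx L'$ we enumerate the eigenvalues so that $\lambda_n'=\lambda_n$.

Let $p_t(x,y)$ and $q_t(x,y)$ be the kernels of $\ee^{-tL}$ and $\ee^{t\Delta}$. They are continuous and symmetric. Let $\rho$ be the Riemannian distance and $\Gamma_t=(4\pi t)^{-d/2}\ee^{-\rho^2/4t}$. We use two standard consequences of the heat parametrix \cite[Chapter~2]{BGV}, \cite{Gi}.
\begin{enumerate}
\item[i)] For every $k$ and $0<t\leq1$,
\begin{equation}\label{eq:gauss}
   |q_t-\Gamma_t|+|p_t-\Gamma_t|\leq C_k(t\,\Gamma_{2t}+t^k)\qquad\text{on }M\times M,
\end{equation}
uniformly for bounded $\|V\|_\infty$. The estimate for $p_t$ follows from that for $q_t$, because $|p_t-q_t|\leq(\ee^{t\|V\|_\infty}-1)q_t$.
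\item[ii)] For smooth $V$ there is an expansion $(4\pi t)^{d/2}p_t(x,x)\sim1+\sum_{j\geq1}a_j(x)t^j$, uniform in $x$ and for $V$ in bounded subsets of $\CC^\infty$. Here $a_j+\frac{(j-1)!}{(2j-1)!}\Delta^{j-1}V$ is a polynomial, with smooth coefficients, in the derivatives of $V$ of order less than $2j-2$.
\end{enumerate}

We do not know that the $\phi_n$ form a basis. The next lemma takes the place of the eigenfunction expansion of $p_t$.

\begin{lemma}\label{lem:transfer}
Let $L\approx L'$ have simple eigenvalues. Let $\mu$ and $\mu'$ be finite measures on $M\times M$ and $M'\times M'$ such that
\[
   \int\phi_n\otimes\phi_n\dd\mu=\int\phi'_n\otimes\phi'_n\dd\mu'\qquad\text{for all }n.
\]
Then $\int p_t\dd\mu=\int p'_t\dd\mu'$ for all $t>0$.
\end{lemma}

\begin{proof}
Put $k_z(x,y)=\big(p_{t/2}(x,\cdot),R(z)p_{t/2}(\cdot,y)\big)$. Then $|k_z|\leq C\|R(z)\|$, and $k_z$ is meromorphic in $z$ with at most simple poles and residues $-\ee^{-t\lambda_n}\phi_n\otimes\phi_n$. So $\int k_z\dd\mu-\int k'_z\dd\mu'$ is entire, and it vanishes by Lemma~\ref{lem:liouville}. As $z\to-\infty$, $-zk_z$ converges boundedly to $p_t$.
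\end{proof}

We now introduce the peaks. Let $\zeta$ be a real continuous function on $[0,\infty)$ with $\zeta(s)=O(s^{-N})$ at infinity. For $0<h\leq1$ and $x\in M$, define the real function $\zeta_{h,x}\in\LL^2(M)$ by
\[
   (\zeta_{h,x},u)=h^{d/2}\big[\zeta(-h^2\Delta)u\big](x),
\]
and put $I(\zeta)=(2\pi)^{-d}\int_{\mathbb{R}^d}\zeta(|v|^2)^2\dd v$.

\begin{lemma}\label{lem:peak}
If $h\to0$ and $x_h\to x$, then $\zeta_{h,x_h}^2\dd\!\vol$ converges weakly to $I(\zeta)\delta_x$.
\end{lemma}

\begin{proof}
Let $[\zeta]=\sup_s(1+s)^d|\zeta(s)|$. Since $q_t(x,x)\leq C(1+t^{-d/2})$ for all $t>0$,
\[
   \|\zeta_{h,x}\|^2\leq[\zeta]^2\frac{h^d}{(2d-1)!}\int_0^\infty\ee^{-s}s^{2d-1}q_{h^2s}(x,x)\dd s\leq C[\zeta]^2.
\]
Also $I(\zeta)\leq C[\zeta]^2$. We can approximate $\zeta$ in the norm $[\,\cdot\,]$ by finite sums $\sum_{j\geq1}c_j\ee^{-js}$: first cut $\zeta$ off, then approximate $\ee^s\zeta(s)$ uniformly by polynomials in $\ee^{-s}$. So it suffices to treat such a sum. In that case $\zeta_{h,x}=h^{d/2}\sum c_jq_{jh^2}(x,\cdot)$. By \eqref{eq:gauss}, this tends to zero outside any ball of fixed radius about $x$, and
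\[
   \|\zeta_{h,x}\|^2=h^d\sum_{j,k}c_jc_kq_{(j+k)h^2}(x,x)\longrightarrow\sum_{j,k}\frac{c_jc_k}{(4\pi(j+k))^{d/2}}=I(\zeta).
\]
Both limits are uniform in $x$.
\end{proof}

The profile that we need comes from the part of $p_t(x,x)$ which is linear in $W$. Set
\[
   m(s)=\int_0^1\ee^{-s\sigma(1-\sigma)}\dd\sigma,\qquad\eta(s)=\frac{s}{1+s},\qquad b_l=(-1)^{l-1}\binom{N+2}{l-1}
\]
for $1\leq l\leq N+3$. The sum $\sum_lb_ll^k$ vanishes for $0\leq k\leq N+1$, but not for $k=N+2$, and no Taylor coefficient of $m$ is zero. Hence the bounded function $\sum_lb_lm(ls)$ has a zero of order exactly $N+2$ at $s=0$. Define
\begin{equation}\label{eq:f}
   f(s)=\frac{c}{s^N\eta(s)}\sum_lb_l\,m(ls),
\end{equation}
with $c>0$ chosen so that $I(f)=1$. Both $f$ and $f/\eta$ satisfy the assumptions on $\zeta$.

We measure the part of $W$ at frequencies $h^{-1}$ and higher by the real function
\[
   \xi_h=\eta(-h^2\Delta)(-\Delta)^NW\in\LL^2(M).
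\]
Finally, put
\[
   \Psi_t(x)=-t^{-1}(4\pi t)^{d/2}\operatorname{Im}p_t(x,x)\qquad\text{and}\qquad D_h(x)=c\,h^{d/2-2N}\sum_lb_l\Psi_{lh^2}(x).
\]
For $j\leq2d+1$, the expression for $a_j$ in ii) contains at most $4d$ derivatives of $V$. So it still makes sense, and it defines a $\CC^3$ map
\[
   \Theta=(\theta_1,\dots,\theta_{2d+1}):M\longrightarrow\mathbb{R}^{2d+1},\qquad\theta_j=-\operatorname{Im}a_j.
\]

\begin{lemma}\label{lem:D}
Uniformly in $x\in M$, as $t\to0$ and $h\to0$,
\begin{gather}
   \Psi_t(x)=\sum_{j=1}^{2d+1}\theta_j(x)t^{j-1}+O(t^{2d+1}),\label{eq:theta}\\
   D_h(x)=(\xi_h,f_{h,x})+O(h).\label{eq:D}
\end{gather}
\end{lemma}

\begin{proof}
Let $W^x$ be the Taylor polynomial of $W$ of degree $r$ at $x$, taken in a chart from a fixed finite atlas and cut off smoothly. The $W^x$ form a bounded subset of $\CC^\infty$, and $|W-W^x|\leq C\rho(x,\cdot)^r$. Let $p_t^x$ and $\Psi_t^x$ correspond to the potential $U+iW^x$. By Duhamel's formula,
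\[
   (p_t-p_t^x)(x,x)=-i\int_0^t\!\!\int_Mp_s(x,y)\,p^x_{t-s}(x,y)\,(W-W^x)(y)\dd y\dd s.
\]
According to \eqref{eq:gauss},
\[
   p_s\,p^x_{t-s}=\Gamma_s\Gamma_{t-s}+O\big(t\,\Gamma_{2s}\Gamma_{2(t-s)}+t^k(1+\Gamma_{2s}+\Gamma_{2(t-s)})\big)
\]
with $k$ as large as we like. Moreover,
\[
   \Gamma_s\Gamma_{t-s}=(4\pi t)^{-d/2}\,\Gamma_{s(t-s)/t}\qquad\text{and}\qquad\int_M\Gamma_s(x,y)\rho(x,y)^r\dd y\leq Cs^{r/2}.
\]
Put $s=\sigma t$, and use \eqref{eq:gauss} once more to replace $\Gamma_{t\sigma(1-\sigma)}$ by $q_{t\sigma(1-\sigma)}$. This gives
\begin{equation}\label{eq:duhamel}
   \Psi_t(x)-\Psi^x_t(x)=\big[m(-t\Delta)(W-W^x)\big](x)+O(t^{1+r/2}).
\end{equation}
The right hand side is $O(t^{r/2})$, so \eqref{eq:theta} follows from ii).

Since $W^x$ is smooth, $\Psi_t^x(x)$ and $[m(-t\Delta)W^x](x)$ are polynomials in $t$ of degree at most $N$, up to uniform errors $O(t^{N+1})$. These polynomials cancel in the sum which defines $D_h$. As $r\leq2N$, we obtain from \eqref{eq:duhamel} that
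\[
   D_h(x)=c\,h^{d/2-2N}\sum_lb_l\big[m(-lh^2\Delta)W\big](x)+O(h^{d/2-2N+r+2}).
\]
The error is $O(h)$ by the choice of $r$, and the main term is $(\xi_h,f_{h,x})$ by \eqref{eq:f}.
\end{proof}

The second formula is quadratic in $\xi_h$, and it can be read from the pseudospectra.

\begin{lemma}\label{lem:Q}
Let $\lambda_n$ be a simple eigenvalue of $L$. There is a function $Q_n(h)$, determined by $N$ and $T_{\lambda_n}$ alone, such that
\[
   Q_n(h)=\int_M\phi_n^2\,\xi_h^2+O\big(h\|\xi_h\|+h^2\big)\qquad\text{as }h\to0.
\]
\end{lemma}

\begin{proof}
Write $\phi=\phi_n$. Multiplication by an element of $\HH^{2N}$ preserves $\HH^k$ for $0\leq k\leq2N$. So elliptic regularity gives $\phi\in\HH^{2N+2}$, and $\psi=(L^*)^{N+1}\phi$ is a well defined element of $\LL^2$. For small $h$ put $J_h=I-(I+h^2L^*)^{-1}$ and
\[
   Q_n(h)=-\tfrac14(J_h\psi,J_h\psi).
\]

We first show that $T_{\lambda_n}(w)=(\phi,R_*(w)\phi)$ determines $Q_n$. For $u\in\operatorname{Dom}(L^*)$,
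\[
   (L^*u,R_*(w)L^*u)=(L^*u,u)+w(u,u)+w^2(u,R_*(w)u).
\]
The left hand side tends to zero as $w\to-\infty$, so it is determined by the last term. Applying this $N+1$ times, we find that $T_{\lambda_n}$ determines $E(w)=(\psi,R_*(w)\psi)$, and hence also $(\psi,\psi)=-\lim_{w\to-\infty}wE(w)$. For $w=-h^{-2}$ we have $J_h=I+wR_*(w)$, so
\[
   -4Q_n(h)=(\psi,\psi)+2wE(w)+w^2\partial_wE(w),
\]
as required.

Now we prove the asymptotic formula. We have $L^*\phi=\lambda_n\phi-2iW\phi$. For $u\in\HH^{2N}$, the difference $(L^*)^Nu-(-\Delta)^Nu$ lies in $\HH^2$. By the Leibniz rule, $(-\Delta)^N(W\phi)-\phi(-\Delta)^NW$ is locally a combination of products of derivatives of $W$ and of $\nabla\phi$, of total order at most $2N-1$. Since $W$ and $\nabla\phi$ belong to $\HH^{2N}$, these products lie in $\HH^1$. Therefore
\[
   \psi=-2i\phi(-\Delta)^NW+v\qquad\text{with }v\in\HH^1.
\]
The resolvent identity gives $\|J_h-\eta(-h^2\Delta)\|=O(h^2)$. Since $\eta(s)\leq\sqrt s$, we have $\|\eta(-h^2\Delta)v\|=O(h)$. Since $\phi\in\CC^2$,
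\[
   \big\|[\eta(-h^2\Delta),\phi]\big\|=h^2\big\|(I-h^2\Delta)^{-1}[\Delta,\phi](I-h^2\Delta)^{-1}\big\|=O(h).
\]
Thus $J_h\psi=-2i\phi\,\xi_h+O(h)$ in $\LL^2$, and the formula follows.
\end{proof}

\section{Proof of Theorem~\ref{th:main} for finite smoothness}\label{sec:finite}

Fix a countable dense set $\mathcal{X}\subset M$. We call $W\in\HH^{2N}(M;\mathbb{R})$ \emph{good} if it has the following three properties.
\begin{enumerate}
\item[a)] The eigenvalues of $L$ are simple.
\item[b)] The map $\Theta$ is an embedding.
\item[c)] For every $x\in\mathcal{X}$, $\ \liminf_{h\to0}\|h^{-1/2}\xi_h-f_{h,x}\|=0$.
\end{enumerate}

\begin{lemma}\label{lem:good}
The good functions form a dense $G_\delta$ subset of $\HH^{2N}(M;\mathbb{R})$. The smooth functions satisfying \textup{a)} form a dense $G_\delta$ subset of $\CC^\infty(M;\mathbb{R})$.
\end{lemma}

\begin{proof}
We write each property as a countable intersection of open dense conditions.

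\underline{Property a)}. The argument applies in both spaces. The condition that all eigenvalues in $|z|\leq k$ are simple is open. To prove density near a given $W_0$, take a larger disc with no eigenvalue on its boundary. The total multiplicity in this disc is constant on every small open neighbourhood of $W_0$. In such a neighbourhood, choose $W$ with the largest number of distinct eigenvalues in the disc and, subject to this, the smallest sum of their geometric multiplicities.

Let $\lambda$ be one of these eigenvalues and let $\chi\in\CC^\infty(M;\mathbb{R})$. By the choice of $W$, for small real $s$ the operator $L+is\chi$ has exactly one eigenvalue $\lambda(s)$ near $\lambda$, and its eigenspace has constant dimension. The function $\lambda(s)$ is analytic, being the normalised trace of the operator on the spectral subspace. Hence every eigenfunction $u$ for $\lambda$ extends to a differentiable family of eigenfunctions. Differentiating the eigenvalue equation and pairing with $u$ gives
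\begin{equation}\label{eq:first}
   i\int_M\chi u^2=\partial_s\lambda(0)\,(u,u).
\end{equation}
If $\lambda$ were not simple, there would be an eigenfunction $u\neq0$ with $(u,u)=0$. Indeed, a complex quadratic form in two or more variables has a non-trivial zero, while an eigenfunction of the form $u=(L-\lambda)v$ satisfies $(u,u)=(v,(L-\lambda)u)=0$. Since $\chi$ is arbitrary, \eqref{eq:first} would give $u=0$. So $\lambda$ is simple.

\underline{Property b)}. The map $W\mapsto\Theta$ is continuous from $\HH^{2N}$ to $\CC^1$, so the condition is open. By ii), changing the Taylor terms of $W$ of degree $2j-2$ at $x$ changes $\theta_j(x)$ arbitrarily, and does not affect $\theta_k(x)$ for $k<j$. The terms of degree $2j-1$ act in the same way on the differentials. Thus $\Theta(x)$ and $\mathrm{d}\Theta(x)$ are each submersive functions of the jet of $W$ at $x$. The condition $\Theta(x_1)=\Theta(x_2)$, for $x_1\neq x_2$, therefore has codimension $2d+1$ in the space of pairs of jets. The condition that $\mathrm{d}\Theta(x)$ is not injective defines finitely many submanifolds of codimension at least $d+2$ in the space of jets. By the jet and multijet transversality theorems \cite[\S II.4]{GG}, a dense set of smooth $W$ avoids both.

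\underline{Property c)}. Let $x\in\mathcal{X}$ and $k\in\mathbb{N}$. The condition that $\|h^{-1/2}\xi_h-f_{h,x}\|<1/k$ for some $h<1/k$ is open. To prove density, let $W_0$ be smooth. Let $W_h$ be the function of mean zero such that $(-\Delta)^NW_h-h^{1/2}(f/\eta)_{h,x}$ is constant. By Lemma~\ref{lem:peak}, $\|W_h\|_{\HH^{2N}}=O(h^{1/2})$. Since $\eta(0)=0$, for $W=W_0+W_h$ we have
\[
   h^{-1/2}\xi_h-f_{h,x}=h^{-1/2}\eta(-h^2\Delta)(-\Delta)^NW_0=O(h^{3/2})
\]
in $\LL^2$. So $W_0+W_h$ satisfies the condition for all small $h$.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $W$ be good. Let $M'$ have dimension $d$, and let $U'\in\CC^\infty(M';\mathbb{R})$ and $W'\in\HH^{2N}(M';\mathbb{R})$. If $L'\approx L$, then there is an isometry $F:M'\longrightarrow M$ such that $V'=V\circ F$.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:super}, the operators $-\Delta+U$ and $-\Delta'+U'$ are isospectral, so $\vol M=\vol M'$ by Weyl's law. By Lemmas~\ref{lem:branch} and \ref{lem:Q}, $Q_n=Q_n'$ for all $n$. The rest of the proof has five steps.

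\underline{Step 1}: a measure on $M'$ for each point of $\mathcal{X}$. Fix $x\in\mathcal{X}$ and a sequence $h\to0$ along which $h^{-1/2}\xi_h-f_{h,x}\to0$ in $\LL^2$. We pass to subsequences freely, and identify a density with its measure. By Lemma~\ref{lem:peak}, $h^{-1}\xi_h^2\to\delta_x$ weakly.

Put $\gamma_h=h+\|\xi_h'\|^2$. We may assume that $h/\gamma_h\to\alpha\in[0,1]$, and that $(\xi_h')^2/\gamma_h$ converges weakly to a positive measure $\mu'$ of mass $1-\alpha$. Divide the identity $Q_n(h)=Q_n'(h)$ by $\gamma_h$. The errors in Lemma~\ref{lem:Q} contribute $O(h^{1/2})$, so
\[
   \alpha\,\phi_n(x)^2=\int_{M'}(\phi_n')^2\dd\mu'\qquad\text{for all }n.
\]
Lemma~\ref{lem:transfer}, applied to measures on the diagonals, gives $\alpha\,p_t(x,x)=\int p_t'(y,y)\dd\mu'(y)$. Multiplying by $(4\pi t)^{d/2}$ and letting $t\to0$ yields $\alpha=1-\alpha$. Hence $\nu=2\mu'$ is a probability measure,
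\begin{equation}\label{eq:limits}
   \|h^{-1/2}\xi'_h\|\to1,\qquad h^{-1}(\xi_h')^2\to\nu,
\end{equation}
and
\begin{equation}\label{eq:average}
   \phi_n(x)^2=\int_{M'}(\phi_n')^2\dd\nu,\qquad p_t(x,x)=\int_{M'}p_t'(y,y)\dd\nu(y).
\end{equation}

\underline{Step 2}: the measure $\nu$ is a point mass. The second identity in \eqref{eq:average} implies that $D_h(x)=\int D_h'\dd\nu$. So there are points $y_h\in M'$ with $D_h'(y_h)\geq D_h(x)$, and we may assume that $y_h\to y$. Applying \eqref{eq:D} on both manifolds,
\[
   (h^{-1/2}\xi_h',f'_{h,y_h})\geq(h^{-1/2}\xi_h,f_{h,x})-O(h^{1/2})=1-o(1).
\]
The two functions on the left are real. Their norms tend to $1$, by \eqref{eq:limits} and Lemma~\ref{lem:peak}. Consequently
\[
   \|h^{-1/2}\xi_h'-f'_{h,y_h}\|\longrightarrow0,
\]
and Lemma~\ref{lem:peak} gives $\nu=\delta_y$. By \eqref{eq:average}, the pair $(x,y)$ lies in the compact set
\[
   Z=\big\{(x,y)\in M\times M'\,:\,\phi_n(x)^2=\phi_n'(y)^2\text{ for all }n\big\}.
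\]
Since $\mathcal{X}$ is dense, $Z$ projects onto the whole of $M$.

\underline{Step 3}: construction of $F$. Let $S$ be the projection of $Z$ to $M'$. For $(x,y)\in Z$, Lemma~\ref{lem:transfer} gives $p_t(x,x)=p_t'(y,y)$, so $\Theta(x)=\Theta'(y)$ by \eqref{eq:theta}. The $\CC^3$ embedding $\Theta$ has a $\CC^2$ left inverse, defined near $\Theta(M)$. Composing it with $\Theta'$, we get a $\CC^2$ map $F$ from a neighbourhood of $S$ to $M$, such that
\[
   F(S)=M\qquad\text{and}\qquad(\phi_n')^2=(\phi_n\circ F)^2\quad\text{on }S.
\]
Let $S_0$ be the set of interior points of $S$ at which $\mathrm{d}F$ is invertible. The critical points of $F$ in $S$ have a compact image, which has measure zero by Sard's theorem. The regular points in $\partial S$ have a meagre image, because $\partial S$ is nowhere dense and $F$ is a local diffeomorphism near them. So $F(S\setminus S_0)$ is meagre and $F(S_0)$ is dense. By compactness,
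\begin{equation}\label{eq:onto}
   F(\overline{S_0})=M.
\end{equation}

\underline{Step 4}: $F$ is a local isometry on $S_0$. Let $B'\subset S_0$ be a ball which $F$ maps diffeomorphically onto an open set $B$. The functions $u_\pm=\phi_n\pm\phi_n'\circ F^{-1}$ lie in $\CC^2(B)$, and $u_+u_-=0$. Where $u_+\neq0$ we have $u_+=2\phi_n$. So the continuous function $(-\Delta+V-\lambda_n)u_+$ vanishes on the support of $u_+$, and therefore on all of $B$. The same holds for $u_-$. One of $u_\pm$ vanishes on a non-empty open set, and hence on $B$ by unique continuation. Thus, on $B'$,
\begin{equation}\label{eq:sign}
   \phi_n'=\pm\,\phi_n\circ F
\end{equation}
with a sign that depends only on $n$.

Lemma~\ref{lem:transfer} now gives $p_t'(y_1,y_2)=p_t(F(y_1),F(y_2))$ for all $y_1,y_2\in B'$. By \eqref{eq:gauss}, $(4\pi t)^{d/2}p_t=\ee^{-\rho^2/4t}+O(t)$ uniformly, and likewise on $M'$. Taking $t=\rho'(y_1,y_2)^2$, we find that
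\[
   \frac{\rho(F(y_1),F(y_2))}{\rho'(y_1,y_2)}\longrightarrow1\qquad\text{as }y_2\to y_1.
\]
So $\mathrm{d}F$ is isometric on $S_0$, and by continuity on $\overline{S_0}$.

\underline{Step 5}: conclusion. By \eqref{eq:onto} and the area formula,
\[
   \vol M'=\vol M\leq\vol\overline{S_0}.
\]
The closed set $\overline{S_0}$ has full measure, so it equals $M'$. Hence $F:M'\longrightarrow M$ is a local isometry. It is a covering, and it has one sheet because the volumes agree. So $F$ is an isometry, and it is smooth by the Myers--Steenrod theorem. Finally, \eqref{eq:sign} and the eigenvalue equations give $(V'-V\circ F)\phi_1'=0$. By unique continuation $\phi_1'\neq0$ on a dense set, so $V'=V\circ F$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:smooth}

A smooth function never has property c), so Proposition~\ref{prop:finite} does not apply to it. We shall show instead that a failure of Theorem~\ref{th:main} would survive a passage to the limit in $\HH^{2N}$. This needs bounds on the competing operators, which come from Theorem~\ref{th:super} and the heat invariants.

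For a smooth real potential $Y$, let $\mathfrak{a}_j=\int_Ma_j$ be the heat invariants of $-\Delta+Y$. They depend only on its spectrum. Denote the Riemann, Ricci and scalar curvatures by $\Rm$, $\Ric$ and $\tau$, and put
\[
   \mathcal{E}_k=\int_M|\nabla^k\Rm|^2+|\nabla^kY|^2.
\]

\begin{lemma}\label{lem:invariants}
Let $k>d$ and $\|\Rm\|_\infty+\|Y\|_\infty\leq K$. There is a constant $C$, depending only on $d$, $k$ and $K$, such that
\[
   |\mathfrak{a}_{k+2}|\leq C\sum_{l\leq k}\mathcal{E}_l\qquad\text{and}\qquad\mathcal{E}_k\leq C\Big(|\mathfrak{a}_{k+2}|+\sum_{l<k}\mathcal{E}_l\Big).
\]
\end{lemma}

\begin{proof}
Put $j=k+2$. We write $\equiv$ for equality modulo universal linear combinations of integrals of complete contractions
\begin{equation}\label{eq:cubic}
   \int_M\nabla^{k_1}\mathcal{R}_1*\dots*\nabla^{k_n}\mathcal{R}_n,\qquad n\geq3,\quad k_1+\dots+k_n=2(j-n),
\end{equation}
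where each $\mathcal{R}_i$ is $\Rm$ or $Y$. Let $l=j-n$, so that $l<k$. After integration by parts we may assume that all $k_i\leq l$. For a tensor $\mathcal{R}$ and $1\leq i\leq l$, Hamilton's interpolation inequality \cite[\S12]{Ha82} states that
\[
   \int_M|\nabla^i\mathcal{R}|^{2l/i}\leq C\|\mathcal{R}\|_\infty^{2l/i-2}\int_M|\nabla^l\mathcal{R}|^2,
\]
with $C$ independent of the metric. By H\"older's inequality, \eqref{eq:cubic} is then at most $CK^{n-2}\mathcal{E}_l$ in modulus. So these terms are harmless in both estimates.

The formula of Branson, Gilkey and {\O}rsted \cite{BGO}, see also \cite[Theorem~1.8]{BGK}, states that a non-zero universal multiple of $\mathfrak{a}_j$ is
\begin{equation}\label{eq:BGO}
\begin{aligned}
   \equiv\int_M&(j^2-j-1)|\nabla^k\tau|^2+2|\nabla^k\Ric|^2\\
   &-4(2j+1)(j-1)\langle\nabla^k\tau,\nabla^kY\rangle+4(4j^2-1)|\nabla^kY|^2.
\end{aligned}
\end{equation}
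This gives the first estimate, and also the second when $d=1$.

Let $d\geq2$ and $\mathsf{S}=\Ric-\frac{\tau}{2(d-1)}g$. Commuting covariant derivatives in a quadratic integral only produces terms of the form \eqref{eq:cubic}. So integration by parts and the Bianchi identities give
\begin{gather}
   \int_M|\nabla^k\Rm|^2\equiv\int_M4|\nabla^k\Ric|^2-|\nabla^k\tau|^2,\label{eq:bianchi}\\
   0\leq\frac12\int_M\big|\nabla^{k-1}(\nabla_a\mathsf{S}_{bc}-\nabla_b\mathsf{S}_{ac})\big|^2\equiv\int_M|\nabla^k\Ric|^2-\frac{d}{4(d-1)}|\nabla^k\tau|^2.\label{eq:cotton}
\end{gather}
Completing the square, we rewrite the integrand of \eqref{eq:BGO} as
\[
   4(4j^2-1)\Big|\nabla^k\Big(Y-\frac{j-1}{2(2j-1)}\tau\Big)\Big|^2+2|\nabla^k\Ric|^2-\frac{j}{2j-1}|\nabla^k\tau|^2.
\]
Since $2j>d$, we have $\frac{j}{2j-1}<\frac{d}{2(d-1)}$. By \eqref{eq:cotton}, the integral of the last two terms is therefore at least a positive multiple of $\int|\nabla^k\Ric|^2$, up to terms \eqref{eq:cubic}. This bounds $\nabla^k\Ric$ and $\nabla^k\tau$. The first term then bounds $\nabla^kY$, and \eqref{eq:bianchi} bounds $\nabla^k\Rm$.
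\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $K\in\mathbb{N}$, let $\mathcal{K}_K$ be the class of operators $L'$ with smooth potential, on manifolds $M'$ of dimension $d$ with injectivity radius at least $1/K$, such that
\[
   \|\nabla^l\Rm'\|_\infty+\|\nabla^lU'\|_\infty+\|\nabla^lW'\|_\infty\leq K\qquad\text{for }0\leq l\leq d.
\]
We say that $L'$ is $\delta$-close to $L$ if some diffeomorphism $\Lambda:M\longrightarrow M'$ satisfies
\[
   \|\Lambda^*g'-g\|_\infty+\|V'\circ\Lambda-V\|_\infty<\delta.
\]
Let $\mathcal{S}$ be the set of smooth $W$ for which $L$ has simple eigenvalues. Let $\mathcal{B}_K$ be the set of $W\in\mathcal{S}$ for which some $L'\in\mathcal{K}_K$ satisfies $L'\approx L$ without being $\frac1K$-close to $L$. In Steps~1--3 we show that $\mathcal{B}_K$ is nowhere dense in $\CC^\infty(M;\mathbb{R})$.

\underline{Step 1}: approximation of a good function. Suppose that $\mathcal{B}_K$ is dense in a non-empty open set. For some $N\geq3d+2$, this set contains all the smooth functions in an open ball of $\HH^{2N}$. By Lemma~\ref{lem:good}, the ball contains a good function $W$. So there are $W_n\in\mathcal{B}_K$ with $W_n\to W$ in $\HH^{2N}$. Denote the corresponding operators by $L_n$ and $L$. Choose $L_n'\in\mathcal{K}_K$, with manifold $(M_n',g_n')$ and potential $U_n'+iW_n'$, such that $L_n'\approx L_n$ and $L_n'$ is not $\frac1K$-close to $L_n$.

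\underline{Step 2}: compactness of the sequence $L_n'$. By Theorem~\ref{th:super} with $t=0$, every $-\Delta_n'+U_n'$ is isospectral to the fixed operator $-\Delta+U$. Hence $\vol M_n'=\vol M$. By Lemma~\ref{lem:invariants} and induction on $k$, each $\mathcal{E}_k$ is bounded along the sequence $(M_n',U_n')$. The bounds on curvature, injectivity radius and volume give a bound on the diameters, and they give uniform constants in the Sobolev embeddings \cite{He}. So every covariant derivative of $\Rm_n'$ and of $U_n'$ is bounded uniformly in $n$.

We now apply the Cheeger--Gromov compactness theorem \cite{Ha95} and the Arzel\`a--Ascoli theorem. Along a subsequence, there are a closed manifold $M'$ and diffeomorphisms $\Lambda_n:M'\longrightarrow M_n'$ such that
\[
   \Lambda_n^*g_n'\to g'\qquad\text{and}\qquad U_n'\circ\Lambda_n\to U'\qquad\text{in }\CC^\infty,
\]
where $g'$ is a Riemannian metric.

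By Theorem~\ref{th:super} with $t=1$, the operators $-\Delta_n'+U_n'+W_n'$ and $-\Delta+U+W_n$ are isospectral. The $W_n$ are bounded in $\HH^{2N}$. So the first estimate of Lemma~\ref{lem:invariants}, applied on $M$, bounds the common invariants $\mathfrak{a}_{k+2}$ for $d<k\leq2N$. The second estimate, applied inductively on $M_n'$, shows that $W_n'\circ\Lambda_n$ is bounded in $\HH^{2N}(M')$. A subsequence converges uniformly to some $W'\in\HH^{2N}(M';\mathbb{R})$.

\underline{Step 3}: passage to the limit. Let $L'=-\Delta'+U'+iW'$ on $(M',g')$. Pull $L_n'$ back by $\Lambda_n$ and conjugate by the square root of the ratio of the volume densities. This gives operators in $\LL^2(M')$ which are unitarily equivalent to $L_n'$, and which converge to $L'$ in norm as maps from $\HH^2$ to $\LL^2$. In the same sense $L_n\to L$. So in both cases the resolvents converge in norm, locally uniformly off the limiting spectrum, and so do the Riesz projections.

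By Theorem~\ref{th:super}, $L_n$ and $L_n'$ have the same resolvent norm everywhere. It follows that $L$ and $L'$ have the same resolvent norm and the same multiplicities, so $L'\approx L$. Proposition~\ref{prop:finite} gives an isometry $F:M'\longrightarrow M$ with $V'=V\circ F$. For large $n$, the map $\Lambda_n\circ F^{-1}$ shows that $L_n'$ is $\frac1K$-close to $L_n$. This contradicts the choice of $L_n'$, so $\mathcal{B}_K$ is nowhere dense.

\underline{Step 4}: conclusion. By Lemma~\ref{lem:good} and Baire's theorem,
\[
   \mathcal{G}=\mathcal{S}\setminus\bigcup_{K\in\mathbb{N}}\overline{\mathcal{B}_K}
\]
is a dense $G_\delta$ set. Let $W\in\mathcal{G}$ and let $L'\approx L$ be as in the theorem. By Theorem~\ref{th:super} and Weyl's law, $\dim M'=d$. So $L'\in\mathcal{K}_K$ for all large $K$. Since $W\notin\mathcal{B}_K$, the operator $L'$ is $\frac1K$-close to $L$ for all such $K$. The corresponding diffeomorphisms $M\longrightarrow M'$ have bi-Lipschitz constants tending to $1$, so a subsequence converges uniformly to an isometry $\Lambda$ with $V'\circ\Lambda=V$. The theorem follows with $F=\Lambda^{-1}$.
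\end{proof}

\appendix

\section{Notation used in the paper}

{\small
\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
Symbol & Meaning & Main use\\
\hline
$A\approx A'$ & Equal pseudospectra and multiplicities & Section~\ref{sec:summary}\\
$R(z)$, $R_*(w)$ & $(A-z)^{-1}$, $(A^*-w)^{-1}$ & Section~\ref{sec:super}\\
$T_\lambda(w)$ & $\tr(PR_*(w))$, see \eqref{eq:T} & Lemma~\ref{lem:branch}\\
\hline
$(u,v)$ & $\int_Muv$, without conjugation & Section~\ref{sec:high}\\
$\phi_n$ & Eigenfunction with $(\phi_n,\phi_n)=1$ & Lemma~\ref{lem:transfer}\\
$p_t$, $q_t$, $\Gamma_t$ & Kernels of $\ee^{-tL}$ and $\ee^{t\Delta}$, Gaussian & \eqref{eq:gauss}\\
\hline
$\xi_h$ & $\eta(-h^2\Delta)(-\Delta)^NW$ & Lemmas~\ref{lem:D} and \ref{lem:Q}\\
$f_{h,x}$ & Peak of width $h$ at $x$ with profile \eqref{eq:f} & Lemma~\ref{lem:peak}\\
$D_h(x)$ & Approximately $(\xi_h,f_{h,x})$ & Lemma~\ref{lem:D}\\
$Q_n(h)$ & Approximately $\int_M\phi_n^2\xi_h^2$ & Lemma~\ref{lem:Q}\\
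$\Theta$ & $-\operatorname{Im}(a_1,\dots,a_{2d+1})$ & \eqref{eq:theta}\\
\hline
\end{tabular}
\caption{The main symbols.}\label{table}
\end{table}}

\end{document}
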